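# A short proof of the Liu–Zhang theorem on Navier–Stokes flows with one small derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved that the three-dimensional Navier–Stokes system has a global Fujita–Kato solution when $\|\partial_3u_0\|_{H^{-1/2,0}}$ is small compared with a triply exponential function of several other norms of the data. We give a short proof of a stronger theorem. Its only smallness condition is
$$\|\partial_3u_0\|_{H^{-1/2,0}}^2\exp\big(C_0\|u_0\|^2_{L^\infty_vL^2_h}\big)<c_0 .$$
The proof consists of two energy estimates. The second is weighted by the exponential of the kinetic energy on horizontal planes.

## 1. Introduction

Consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0 \tag{NS}$$
on $\mathbb R^3$. Write $x=(x_h,x_3)$, $u=(u^h,u^3)$ and $\Lambda=(-\Delta_h)^{1/2}$. The symbol $\nabla$ always denotes the full three-dimensional gradient.

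We write $\|f\|$ for the norm of $L^2(\mathbb R^3)$. We write $|f|_q$ and $\langle f,g\rangle$ for the $L^q$ norm and the $L^2$ inner product **on the horizontal plane at height $x_3$**, so these are functions of $x_3$. Thus
$$\|f\|_{H^{s,0}}=\|\Lambda^sf\|,\qquad \|f\|_{L^\infty_vL^2_h}=\sup_{x_3}|f|_2 .$$
The Fourier transform is unitary, and $C$ denotes absolute constants.

### Known results

Fujita and Kato [FK] proved local well-posedness in $\dot H^{1/2}$, and global well-posedness for small data. On the torus, Iftimie [I] obtained global solutions for perturbations of a two-dimensional flow that are exponentially small in terms of its energy. On $\mathbb R^3$, Chemin and Gallagher [CG] treated large data that vary slowly in $x_3$, and Chemin and Zhang [CZ1] simplified the proof for horizontal data of this kind. Liu and Zhang replaced slow variation by a condition on norms.

**Theorem A** ([LZ, Theorem 1.2]). *Let $0<\delta<1$ and let $u_0\in H^{-\delta,0}\cap\dot H^{1/2}$ be divergence free. Assume that*
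$$u_0^h,\ \nabla_hu_0^h\in L^2\cap L^\infty_vL^2_h,\qquad u_0^h\in L^\infty_v\dot H^{-\delta}_h,\qquad \partial_3u_0\in H^{-1/2,0}\cap H^{1/2,0}.$$
*Put*
$$A_\delta=\Bigg(\frac{\|\nabla_hu_0^h\|^2_{L^\infty_vL^2_h}\,\|u_0^h\|^{2/\delta}_{L^\infty_v(\dot B^{-\delta}_{2,\infty})_h}}{\|u_0^h\|^{2/\delta}_{L^\infty_vL^2_h}}+\|u_0^h\|^2_{L^\infty_vL^2_h}\Bigg)\exp\Big(C_\delta\big(1+\|u_0^h\|^4_{L^\infty_vL^2_h}\big)\Big),$$
$$B_\delta=\|u_0\|_{H^{-\delta,0}}^{1/2}\|u_0\|_{H^{\delta,0}}^{1/2}\|\partial_3u_0\|_{H^{-1/2,0}}^{1/2}\|\partial_3u_0\|_{H^{1/2,0}}^{1/2}\exp(CA_\delta).$$
*For suitable positive constants $C$ and $\epsilon_0$, the condition*
$$\|\partial_3u_0\|^2_{H^{-1/2,0}}\exp\big(C(A_\delta+B_\delta)\big)\le\epsilon_0$$
*implies that (NS) has a unique global solution in $C(\mathbb R_+;\dot H^{1/2})\cap L^2(\mathbb R_+;\dot H^{3/2})$.*

The proof in [LZ] splits $u$ into a solution of an auxiliary horizontal system, a linear corrector and a remainder. It uses anisotropic Littlewood–Paley theory, the decay theorem of [CZ1] and a regularity criterion from [CZ2]. I know of no simpler proof of Theorem A in the literature.

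Liu, Paicu and Zhang [LPZ] proved an analogue that holds even without vertical viscosity. It requires smallness of $\Lambda^{-1}\partial_3u_0$ in a Besov space $\mathcal B^{0,1/2}$, a norm that the hypotheses of Theorem A do not control. Miller [M] gave a different criterion for almost two-dimensional data.

(The preprint [R] claims global regularity for all $H^1$ data, and we do not use it. Its estimate (27) has an exponent $1/\alpha^2$ where Hölder's inequality gives $1$. With the correct exponent, the subsequent absorption step fails.)

### What is new

**Theorem 1.** *There are absolute constants $c_0,C_0>0$ with the following property. Let $u_0\in\dot H^{1/2}(\mathbb R^3)$ be divergence free, with $\partial_3u_0\in H^{-1/2,0}$. Then $M_0:=\|u_0\|^2_{L^\infty_vL^2_h}$ is finite. If*
$$\|\partial_3u_0\|^2_{H^{-1/2,0}}\,e^{C_0M_0}<c_0, \tag{1}$$
*then (NS) has a unique global solution $u\in C(\mathbb R_+;\dot H^{1/2})\cap L^2(\mathbb R_+;\dot H^{3/2})$. For all $t\ge0$,*
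$$\|u(t)\|^2_{\dot H^{1/2}}+\frac12\int_0^t\|u\|^2_{\dot H^{3/2}}\,ds\le 2e^{C_0M_0}\|\nabla u_0\|^2_{H^{-1/2,0}}<\infty. \tag{2}$$

**Theorem 1 implies Theorem A.** By the elementary inequality (6) below with $s=0$, followed by Cauchy–Schwarz in frequency,
$$M_0\le\|u_0\|\,\|\partial_3u_0\|\le\|u_0\|_{H^{-\delta,0}}^{1/2}\|u_0\|_{H^{\delta,0}}^{1/2}\|\partial_3u_0\|_{H^{-1/2,0}}^{1/2}\|\partial_3u_0\|_{H^{1/2,0}}^{1/2}\le B_\delta .$$
Hence Theorem A holds with $C=C_0$ and $\epsilon_0=c_0/2$, for every $\delta$. ∎

Theorem 1 removes all the auxiliary hypotheses of Theorem A and replaces three nested exponentials by one. Its proof needs no splitting of the velocity, no dyadic decomposition and no decay estimate. The only fact about (NS) that we quote is the classical local theory.

### The idea

On each horizontal plane, the energy of $\Lambda^{-1/2}\nabla u$ grows at a rate of at most $K|\nabla u|_2^2$, where $K$ is an absolute constant. A direct Gronwall argument would require a bound on $\int\sup_{x_3}|\nabla u|_2^2\,dt$. A bound of this type, for the auxiliary system, is what [LZ] takes from the decay theorem of [CZ1].

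We never take this supremum. The quantity $|\nabla u|_2^2$ is the dissipation of the plane energy $E=|u|_2^2$. The weight $e^{KE}$ therefore cancels the growth on every plane. The errors it creates contain a factor controlled by $\partial_3u$, which is small.

Some ingredients are borrowed. The maximum principle for the plane energy is used in [CZ1] for the auxiliary horizontal system, where the pressure does no work on a plane. Here we apply it to (NS) itself. The norm $\|\nabla\cdot\|_{H^{-1/2,0}}$ is used in [LZ] for one component of the remainder. The weight is in the spirit of Alinhac's ghost weight [A] and of the exponential test functions of quasilinear parabolic theory.

## 2. Tools

### Local theory

We use the following classical facts. See [FK] and [BCD, Chapter 5], and [RRS] for higher regularity.

**(F1)** A divergence-free $u_0\in\dot H^{1/2}$ generates a unique maximal solution in $C([0,T^*);\dot H^{1/2})\cap L^2_{\rm loc}([0,T^*);\dot H^{3/2})$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|^4dt=\infty$. If $u_0\in H^\infty=\bigcap_mH^m$, then $u\in C^1([0,T^*);H^m)$ for every $m$.

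**(F2)** Any two such solutions $u,v$ satisfy
$$\|(u-v)(t)\|^2_{\dot H^{1/2}}+\int_0^t\|u-v\|^2_{\dot H^{3/2}}ds\le\|u_0-v_0\|^2_{\dot H^{1/2}}\exp\Big(C\int_0^t\big(\|\nabla u\|^4+\|\nabla v\|^4\big)ds\Big).$$

### Elementary inequalities

The Sobolev inequality $|f|_4\le C|\Lambda^{1/2}f|_2$ on $\mathbb R^2$ has the dual form $|\Lambda^{-1/2}f|_2\le C|f|_{4/3}$. Together with Hölder's inequality, these give
$$|f|_4^2\le C|f|_2|\nabla_hf|_2, \tag{3}$$
$$|\Lambda^{-1/2}(fg)|_2\le C|f|_2\,|\Lambda^{1/2}g|_2 . \tag{4}$$

**A commutator bound.** For $a,b\in H^\infty(\mathbb R^2)$,
$$\big|ab-\Lambda^{-1/2}(a\Lambda^{1/2}b)\big|_2\le C|\nabla_ha|_2\,|b|_2 . \tag{5}$$
Indeed, for nonzero $\xi,\eta\in\mathbb R^2$,
$$\Big|1-\frac{|\eta|^{1/2}}{|\xi|^{1/2}}\Big|=\frac{\big||\xi|-|\eta|\big|}{|\xi|^{1/2}\big(|\xi|^{1/2}+|\eta|^{1/2}\big)}\le\frac{|\xi-\eta|}{|\xi|^{1/2}|\eta|^{1/2}} .$$
So the Fourier transform of the commutator is bounded pointwise by that of $\Lambda^{-1/2}(fg)$, where $\hat f=|\xi||\hat a|$ and $\hat g=|\xi|^{-1/2}|\hat b|$. Now apply (4).

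**A trace bound.** Let $f\in\dot H^{1/2}(\mathbb R^3)$ and $s\in\{0,\frac12\}$. Whenever the norms on the right are finite,
$$\sup_{x_3}|f|_2^2\le\|\Lambda^sf\|\,\|\Lambda^{-s}\partial_3f\| . \tag{6}$$
To see this, take the Fourier transform in $x_h$. For each $\xi_h$, apply the inequality $\sup|\psi|^2\le\|\psi\|_{L^2(\mathbb R)}\|\psi'\|_{L^2(\mathbb R)}$ in the variable $x_3$. Then integrate in $\xi_h$ and use Cauchy–Schwarz. The case $s=\frac12$ gives
$$\sup_{x_3}|f|_2\le\|\Lambda^{-1/2}\nabla f\| . \tag{7}$$

## 3. Two energy estimates

In this section we assume that $u_0$ and $\Lambda^{-1/2}u_0$ belong to $H^\infty$. Let $u$ be the solution on $[0,T^*)$ given by (F1). Its pressure is given by
$$\hat p=-\sum_{i,j}\theta_i\theta_j\,\widehat{u^iu^j},\qquad\theta=\xi/|\xi| . \tag{8}$$

By (4) and (6), $\|\Lambda^{-1/2}(fg)\|\le C\|f\|_{H^1}\|g\|_{H^1}$. By the Leibniz rule, $\Lambda^{-1/2}(u\otimes u)$ and $\Lambda^{-1/2}p$ are therefore continuous in time with values in every $H^m$. Duhamel's formula then gives $\Lambda^{-1/2}u\in C^1([0,T^*);H^m)$ for every $m$. This justifies the differentiations and integrations by parts below.

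For $k=1,2,3$ define
$$E(t,x_3)=|u|_2^2,\qquad M(t)=\sup_{x_3}E,\qquad z_k=\Lambda^{-1/2}\partial_ku,\qquad D(t)=\|\nabla z_3\| .$$
From (7) and (4), respectively,
$$\sup_{x_3}|\partial_3u|_2\le D,\qquad\|\Lambda^{-1/2}\partial_k(u\otimes u)\|\le CM^{1/2}\|\nabla z_k\| . \tag{9}$$

**Lemma 2 (energy on a plane).** *There is an absolute constant $C_1\ge1$ such that*
$$(\partial_t-\partial_3^2)E+|\nabla u|_2^2\le C_1MD^2 . \tag{10}$$
*Consequently,*
$$M(t)\le M_0\exp\Big(C_1\int_0^tD^2ds\Big). \tag{11}$$

*Proof.* Multiply (NS) by $u$ and integrate over a horizontal plane:
$$\tfrac12(\partial_t-\partial_3^2)E+|\nabla u|_2^2=-\tfrac12\partial_3\langle u^3,|u|^2\rangle-\langle\partial_3u^3,p\rangle-\langle u^3,\partial_3p\rangle . \tag{12}$$

We compare $p$ with two functions that are local in $x_3$. Define $p'$ and $p''$ by replacing $\theta$ in (8) with the unit vectors
$$\theta'=(\xi_h/|\xi_h|,\,0),\qquad\theta''=(0,0,\operatorname{sgn}\xi_3).$$
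Then $|p'|_2\le|u|_4^2$ by Plancherel's theorem on the plane, and $p''=-(u^3)^2$. Define $r'$ and $r''$ by
$$p=p'+r',\qquad\partial_3p=\partial_3p''+\Lambda r'' .$$
We have
$$|\theta-\theta'|^2=2-2|\theta_h|\le2\theta_3^2,\qquad|\theta-\theta''|^2=2-2|\theta_3|\le2|\theta_h|^2 .$$
Hence both remainders $r\in\{r',r''\}$ satisfy
$$|\hat r|\le C\,\frac{|\xi_3|}{|\xi|}\,|\widehat{u\otimes u}| .$$
By (7) and (9),
$$\sup_{x_3}|r|_2\le\|\Lambda^{-1/2}\nabla r\|\le C\|\Lambda^{-1/2}\partial_3(u\otimes u)\|\le CM^{1/2}D .$$

Insert the two decompositions into the last two terms of (12). Using (3) and (9), we see that the right side of (12) is at most
$$C|\partial_3u|_2|u|_4^2+|\partial_3u|_2|r'|_2+|\Lambda u|_2|r''|_2\le CM^{1/2}D\,|\nabla u|_2\le\tfrac12|\nabla u|_2^2+CMD^2 .$$
This proves (10).

The maximum principle for bounded subsolutions of the one-dimensional heat equation gives $M(t)\le M_0+C_1\int_0^tMD^2ds$. Gronwall's lemma gives (11). ∎

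**Lemma 3 (weighted energy).** *There are absolute constants $K,L>0$ such that, for $k=1,2,3$, the quantity*
$$Y_k(t)=\int_{\mathbb R}e^{KE}\,|z_k|_2^2\,dx_3$$
*satisfies*
$$\frac{d}{dt}Y_k+\frac12\|\nabla z_k\|^2\le e^{LM}D^2\,Y_k . \tag{13}$$

*Proof.* Write $z=z_k$ and $q=\Lambda^{-1/2}\partial_kp$. Applying $\Lambda^{-1/2}\partial_k$ to (NS) gives
$$\partial_tz+u\cdot\nabla z-\Delta z+\nabla q=F,\qquad\operatorname{div}z=0,$$
where
$$F=\sum_{j=1}^3\Big(u^j\partial_jz-\Lambda^{-1/2}\big(u^j\Lambda^{1/2}\partial_jz\big)\Big)-\Lambda^{-1/2}\big((\Lambda^{1/2}z)\cdot\nabla u\big).$$
By (5) and (4), $|F|_2\le C|\nabla u|_2|\nabla z|_2$ on every plane. Put $g=|z|_2^2$. By Young's inequality there is an absolute constant $K$ such that
$$2\langle F,z\rangle\le|\nabla z|_2^2+K|\nabla u|_2^2\,g .$$

Multiply the equation for $z$ by $2z$ and integrate over a plane:
$$(\partial_t-\partial_3^2)g+|\nabla z|_2^2+\partial_3J\le K|\nabla u|_2^2\,g,\qquad J=\langle u^3,|z|^2\rangle+2\langle q,z^3\rangle . \tag{14}$$
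Here $z^3$ is the third component of $z$. By (10), the weight $\phi=e^{KE}$ satisfies
$$(\partial_t-\partial_3^2)\phi=K\phi\,(\partial_t-\partial_3^2)E-K^2\phi\,(\partial_3E)^2\le-K|\nabla u|_2^2\,\phi+KC_1MD^2\phi . \tag{15}$$

Multiply (14) by $\phi$, multiply (15) by $g$, and add. **The two terms $\pm K|\nabla u|_2^2\,\phi g$ cancel.** Integrating by parts in $x_3$, we obtain
$$\frac d{dt}Y_k+\int\phi\,|\nabla z|_2^2\,dx_3\le\int\partial_3\phi\,(J-2\partial_3g)\,dx_3+KC_1MD^2Y_k . \tag{16}$$

It remains to estimate the integral on the right. By (9),
$$|\partial_3\phi|=2K\phi\,|\langle u,\partial_3u\rangle|\le2Ke^{KM}M^{1/2}D .$$
By (8) and (9), $\|q\|\le CM^{1/2}\|\nabla z\|$. With (3), this gives
$$\int|J-2\partial_3g|\,dx_3\le\int\Big(M^{1/2}|z|_4^2+2|q|_2|z|_2+4|z|_2|\partial_3z|_2\Big)dx_3\le C(1+M^{1/2})\|z\|\,\|\nabla z\| .$$
Since $\phi\ge1$, we have $\|z\|^2\le Y_k$. By Young's inequality, the right side of (16) is therefore at most
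$$\tfrac12\|\nabla z\|^2+CM(1+M)e^{2KM}D^2Y_k .$$
The integral on the left of (16) is at least $\|\nabla z\|^2$. Finally, $CM(1+M)e^{2KM}\le e^{LM}$ for $L=C+1+2K$. This proves (13). ∎

## 4. Proof of Theorem 1

Set
$$C_0=K+2L,\qquad c_0=\frac{\log2}{4C_1}.$$
The hypotheses give
$$\|\Lambda^{-1/2}\nabla u_0\|^2\le\|u_0\|^2_{\dot H^{1/2}}+\|\partial_3u_0\|^2_{H^{-1/2,0}}<\infty,$$
so $M_0<\infty$ by (7). Assume (1).

**Smooth data.** Suppose first that $u_0$ is as in Section 3. Put
$$I(t)=\int_0^tD^2ds,\qquad\eta=\frac{\log2}{C_1}\,e^{-2LM_0}.$$
Let $t<T^*$ be such that $I(t)\le\eta$. By (11), $M\le2M_0$ on $[0,t]$. Hence $\int_0^te^{LM}D^2ds\le\log2$. Gronwall's lemma applied to (13) gives
$$\|z_k(t)\|^2+\frac12\int_0^t\|\nabla z_k\|^2ds\le2Y_k(0)\le2e^{KM_0}\|z_k(0)\|^2,\qquad k=1,2,3. \tag{17}$$
For $k=3$, this and (1) yield
$$I(t)\le4e^{KM_0}\|\partial_3u_0\|^2_{H^{-1/2,0}}<4c_0e^{-2LM_0}=\eta .$$
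Since $I$ is continuous and $I(0)=0$, it never reaches $\eta$. Thus (17) holds for all $t<T^*$.

Sum (17) over $k$. Because $|\xi|\le|\xi|^2/|\xi_h|$, we obtain (2) for $t<T^*$. Since $\|\nabla u\|^4\le\|u\|^2_{\dot H^{1/2}}\|u\|^2_{\dot H^{3/2}}$, it follows that
$$\int_0^{T^*}\|\nabla u\|^4dt\le8e^{2C_0M_0}\|\nabla u_0\|^4_{H^{-1/2,0}}. \tag{18}$$
By (F1), $T^*=\infty$.

**General data.** Define $u_{0,n}$ by restricting $\hat u_0$ to the set $\{|\xi_h|\ge1/n,\ |\xi|\le n\}$. These fields are real and divergence free, and they satisfy the assumptions of Section 3. By dominated convergence,
$$\|\Lambda^{-1/2}\nabla(u_{0,n}-u_0)\|\to0 .$$
In particular $u_{0,n}\to u_0$ in $\dot H^{1/2}$ and, by (7), in $L^\infty_vL^2_h$. So $u_{0,n}$ satisfies the strict inequality (1) for large $n$.

The corresponding solutions $u_n$ are global and obey (2) and (18) with their own data. By (18) and (F2), they form a Cauchy sequence in $C_b(\mathbb R_+;\dot H^{1/2})\cap L^2(\mathbb R_+;\dot H^{3/2})$. The limit solves (NS) with datum $u_0$ and satisfies (2). It is unique by (F1). ∎

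## 5. A consequence for slowly varying data

Let $v^h$ and $w$ be Schwartz fields on $\mathbb R^3$ with $\operatorname{div}_hv^h=0$ and $\operatorname{div}w=0$. For $0<\varepsilon<1$ and $\lambda>0$, consider the data of [CG] with amplitude $\lambda$:
$$u_0(x)=\lambda\,(v^h+\varepsilon w^h,\ w^3)(x_h,\varepsilon x_3).$$
There is a constant $a>0$, depending only on $v^h$ and $w$, such that
$$M_0\le a\lambda^2,\qquad\|\partial_3u_0\|^2_{H^{-1/2,0}}\le a\lambda^2\varepsilon .$$
If $\lambda^2\le(2aC_0)^{-1}\log(1/\varepsilon)$, the left side of (1) is at most $(2C_0)^{-1}\varepsilon^{1/2}\log(1/\varepsilon)$, which tends to $0$ with $\varepsilon$. So for small $\varepsilon$ the solution is global even when all three components have amplitude of order $\sqrt{\log(1/\varepsilon)}$.
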